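\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\QH}{Q_{\textsc{Ham}}}
\newcommand{\LH}{\mathcal{L}(\QH)}
\newcommand{\LI}{\mathcal{L}(Q_=)}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\Bin}{\mathrm{Bin}}
\newcommand{\Pois}{\mathrm{Pois}}
\newcommand{\Var}{\mathrm{Var}}

\title{Random graphs and full arithmetic: sharp thresholds for the Hamiltonicity and equicardinality quantifiers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Haber and Shelah showed that, for constant $p$, first order logic with a Hamiltonicity quantifier interprets a segment of arithmetic of length $\Omega(\log\log\log n)$ in $G(n,p)$. We obtain the segment of length exactly $n$, and show that its threshold is $p=(\ln 2)/n$. One translation works whenever $\sqrt n\,(n\min(p,1-p)-\ln 2)\to\infty$, while for $p=c/n$ with $c\le\ln 2$ no sentence expresses the parity of $n$. We also show that the weaker equicardinality quantifier defines order, addition and multiplication on the whole vertex set as soon as the random graph has no nontrivial automorphism.
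\end{abstract}

\section{Introduction}

\subsection{Motivation and definitions}
A language that can speak about Hamilton cycles cannot obey the zero-one law, because it finds a piece of arithmetic inside the random graph. In this paper we ask how long that piece is, and how many edges the graph needs in order to contain it.

Let $G(n,p)$ be the binomial random graph, where $p=p(n)$ is arbitrary. An event holds \emph{a.a.s.} if its probability tends to one. We consider two extensions of the first order language of graphs.
\begin{enumerate}
\item The language $\LH$ has formulas $\QH xy.\,\varphi(x,y,\bar a)$, with $\varphi$ symmetric and antireflexive in $x,y$. Such a formula says that the graph defined by $\varphi$ on the whole vertex set is Hamiltonian. This is the weakest variant considered in \cite{HS}: it has no relativization, quotients or tuples.
\item The language $\LI$ has the equicardinality quantifier of H\"artig, which says that two definable sets of vertices have the same size. It is contained in $\LH$ (Lemma~\ref{lem:rescher}).
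\end{enumerate}
Write $\N|_m$ for $\{0,\dots,m-1\}$ with its order and the ternary relations of addition and multiplication. An \emph{arithmetic sentence} is a first order sentence in this vocabulary.

\begin{definition}[\cite{HS}]
The pair $(\mathcal L,G(n,p))$ \emph{interprets arithmetic for} $f\colon\N\to\N$ if every arithmetic sentence $\varphi$ has a translation $\psi_\varphi\in\mathcal L$ such that a.a.s.
\[ G(n,p)\models\psi_\varphi\iff\N|_{f(n)}\models\varphi . \]
\end{definition}

\subsection{Previous results}
First order logic obeys the zero-one law for constant $p$ \cite{GKLT,Fagin}. Blass and Harary \cite{BH} asked whether a language expressing Hamiltonicity can do the same, and Dawar and Gr\"adel \cite{DG} showed that the Hamiltonicity quantifier destroys the law. Haber and Shelah \cite{HS} proved that for constant $p$ the language $\LH$ interprets arithmetic for some $f=\Omega(\log\log\log n)$. They remark, without proof, that some linear function can be reached, and they ask about $p=n^{-\alpha}$ with $\alpha$ irrational. Haber, Hershko, Mirabi and Shelah \cite{HHMS} later showed that equicardinality suffices to interpret a short segment of arithmetic, again for constant $p$.

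A second line of work concerns canonical labelling \cite{BES}. Hella, Kolaitis and Luosto \cite{HKL} used it to define a linear order on almost all graphs in logics with counting. An order and equicardinality give addition, but in general they do not give multiplication \cite{Sch,HKoL}. Czajka and Pandurangan \cite{CP} labelled sparser random graphs by the degrees of the neighbors. Gaudio, R\'acz and Sridhar \cite{GRS} reached $np\ge(1+\epsilon)\ln n$ by looking one step further. Our Lemmas~\ref{lem:dense} and~\ref{lem:sparse} are variants of these two arguments, arranged so that equicardinality can order the labels.

\subsection{Results}
Put $\bar p=\min(p,1-p)$. A vertex is \emph{universal} if it is adjacent to all other vertices.

\begin{theorem}\label{thm:ham}
To every arithmetic sentence $\varphi$ one can assign a sentence $\psi_\varphi\in\LH$ such that, for every $p=p(n)$, the following holds a.a.s. If $G(n,p)$ has at most $n/2$ isolated vertices and at most $n/2$ universal vertices, then
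\[ G(n,p)\models\psi_\varphi\iff\N|_n\models\varphi . \]
In particular, $(\LH,G(n,p))$ interprets arithmetic for $f(n)=n$ whenever $\sqrt n\,(n\bar p-\ln2)\to\infty$.
\end{theorem}

The constant $\ln2$ cannot be lowered, even for much shorter segments.

\begin{theorem}\label{thm:lower}
Let $0<c\le\ln2$ be constant. If $(\LH,G(n,c/n))$ interprets arithmetic for $f$, then the truth value of each arithmetic sentence in $\N|_{f(n)}$ is eventually constant. In particular, $f$ is not an unbounded function with bounded increments.
\end{theorem}

\begin{corollary}
For constant $c>0$, the pair $(\LH,G(n,c/n))$ interprets arithmetic for $f(n)=n$ if and only if $c>\ln2$.
\end{corollary}

From the connectivity threshold on, more is true in a weaker language: the vertices themselves can serve as the numbers.

\begin{theorem}\label{thm:eq}
There are three formulas of $\LI$, without parameters, such that for every $p=p(n)$ the following holds a.a.s. If $G(n,p)$ has at most one isolated vertex and at most one universal vertex, then the formulas define a copy of $\N|_n$ on its vertex set. In particular, they a.a.s.\ do so whenever $n\bar p-\ln n\to\infty$.
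\end{theorem}

\begin{remark}\ 
\begin{enumerate}
\item The hypothesis of Theorem~\ref{thm:eq} is necessary in every language. Two isolated, or two universal, vertices are exchanged by an automorphism, so no linear order is definable without parameters.
\item Since $\N|_{n^k}$ is interpretable in $\N|_n$, Theorems~\ref{thm:ham} and~\ref{thm:eq} also give $f(n)=n^k$ for each fixed $k$. An interpretation on $k$-tuples of vertices cannot be larger than this.
\item Every semiregular language expressing Hamiltonicity contains $\LH$ (see \cite{HS}), so Theorem~\ref{thm:ham} applies to all such languages.
\end{enumerate}
\end{remark}

\subsection{Discussion}
Both positive theorems cover $p=n^{-\alpha}$ for all $0<\alpha<1$, which answers the question of \cite{HS} for Hamiltonicity. In the presence of order, addition and multiplication, $\LI$ captures uniform $\mathrm{TC}^0$ \cite{BIS,HKoL}. So when $n\bar p-\ln n\to\infty$, every graph property in uniform $\mathrm{TC}^0$ is a.a.s.\ equivalent to a sentence of $\LI$.

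Theorem~\ref{thm:lower} is not a zero-one law, and it does not exclude segments whose length is random. We also leave open how far below the connectivity threshold $\LI$ alone interprets arithmetic for $f(n)=n$.

\subsection{Notation}
We write $G=(V,E)$ for the random graph and $\lambda=np$. The degree, neighborhood and closed neighborhood of $v$ are $d(v)$, $N(v)$ and $N[v]$, and $B(v,r)$ is the ball of radius $r$. The symbol $\tilde O$ hides powers of $\ln n$. All constants are absolute, and $n$ is large.

\emph{Definable} means definable, with vertex parameters, by a formula that does not depend on $n$, $p$ or $G$. A set $M$ is \emph{arithmetic} if a copy of $\N|_{|M|}$ on $M$ is definable. We then identify $M$ with $[0,|M|)$. Whether given parameters really yield such a copy is first order expressible, by the order axioms and the recursion equations.

We assume $p\le1/2$ throughout, since otherwise we may apply the same formulas to the complement. By passing to subsequences we may assume that $\lambda$ stays in one of the ranges treated below.

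\section{Equicardinality}
In this section we prove Theorem~\ref{thm:eq}, and definability refers to $\LI$. We first show that a graph is arithmetic once its vertices have distinct binary codes over a short ordered index set. We then obtain such codes from the degrees near a vertex. Ordering the index set requires comparing numbers, which we do by measuring small differences against definable sets. The probabilistic proofs are collected in Section~\ref{sec:tech1}.

\begin{fact}[{see \cite[Section 3]{Sch}}]\label{fact:arith}
For fixed $k$, the order, addition and multiplication of $k$-digit numbers in base $m$, and the relation ``the $i$-th binary digit of $x$ is $1$'' for such numbers, are first order definable in $\N|_m$, uniformly in $m$.
\end{fact}

Part (a) of the next lemma is essentially from \cite{BIS}.

\begin{lemma}\label{lem:count}
Let $M$ be a large arithmetic set and let $k$ be fixed.
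\begin{enumerate}
\item[(a)] The size of a definable set $R\subseteq M^k$, written in base $|M|$, is definable, uniformly in the parameters of $R$.
\item[(b)] A definable set with a definable injection into $M^k$ is arithmetic.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $q=\lfloor\sqrt{|M|}\rfloor$. Changing the base and enlarging $k$, we may assume $R\subseteq[0,q)^k$. For $k=1$, compare $R$ with the initial segments of $M$. For $k>1$, the size of the slice of $R$ with first coordinate $x$ has definable base $q$ digits $h_i(x)$, by induction. The sum $\sum_{x<q}h_i(x)$ is the size of the subset $\{xq+y: x<q,\ y<h_i(x)\}$ of $M$. Hence $|R|=\sum_iq^i\sum_xh_i(x)$ is definable by Fact~\ref{fact:arith}. For (b), use (a) to send each element to the lexicographic rank of its image, and pull back the arithmetic of $M^k$.
\end{proof}

In the following lemma multiplication is obtained by counting a union of equal blocks, an idea also used in \cite{HKoL}.

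\begin{lemma}\label{lem:codes}
Let $U$ be a definable set of $m$ vertices, with $m$ large. Let $I$ be a definable set of tuples with a definable linear preorder that has $L\le m^{1/7}$ classes. Suppose that a definable relation assigns to each $u\in U$ a union of classes, and that these unions are distinct. Then $U$ is arithmetic.
\end{lemma}
\begin{proof}
Regard the union assigned to $u$ as a binary string of length $L$. The lexicographic order is definable and identifies $U$ with $[0,m)$. Comparison with intervals defines the size of any definable subset of $U$, and hence also addition.

Take $s=\lfloor\sqrt m\rfloor$ as a parameter, and call a prefix \emph{heavy} if more than $s$ of the strings begin with it. The \emph{block} of $u$ consists of the elements that share the shortest non-heavy prefix of $u$. The blocks form a definable partition into intervals of size at most $s$. There are at most $Lm/s$ heavy prefixes, so there are at most $2Lm/s\le3m^{9/14}$ blocks. We can number them by counting their least elements.

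Take $g=\lfloor m^{5/14}/6\rfloor$ as another parameter, and call a block \emph{long} if it has at least $g$ elements. The other blocks cover at most $m/2$ elements, so at least $m/(2s)\ge g$ blocks are long. For $x,y\le g$, the product $xy$ counts the elements that are among the first $y$ members of one of the first $x$ long blocks. Thus $[0,g)$ is arithmetic, and the base $g$ expansion of numbers below $g^2$ is definable. The number of the block of $u$ and the position of $u$ in it are both less than $g^2$. This injects $U$ definably into $[0,g)^4$, and Lemma~\ref{lem:count} applies.
\end{proof}

For the rest of the section let $\lambda\ge0.9\ln n$, and put
\[ K=\lambda^{1/10},\qquad \mu=\lambda^{1/20}. \]
We call the range $\lambda\ge\ln^{40}n$ \emph{dense} and the remaining range \emph{sparse}.

\begin{lemma}\label{lem:compare}
There is a relation $A\lhd B$ between definable sets, expressible in $\LI$, which always implies $|A|<|B|$. A.a.s.\ it holds whenever $A$ is contained in the neighborhood of a vertex and $0<|B|-|A|\le K$.
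\end{lemma}

Let $b(i)=\Pr[\Bin(n-2,p)=i]$. By Lemma~\ref{lem:binom} below, we can fix an interval $J$ of integers $j\le(1/2+o(1))n$ such that
\begin{equation}\label{eq:J}
\mu\le\lambda\,b(j-1)\le\mu+1\qquad(j\in J),
\end{equation}
with $|J|=\lceil\ln n\rceil$ in the dense range and $|J|=120$ in the sparse range. Let $X_j(w)$ be the number of neighbors of $w$ of degree $j$. The \emph{color} of $w$ is the vector $(X_j(w))_{j\in J}$. It is \emph{proper} if all its entries are at most $K$. A vertex is \emph{small} if its degree is below $\lambda/100$.

\begin{lemma}\label{lem:dense}
In the dense range, a.a.s.\ every $j\in J$ occurs as a degree, and the colors of the vertices are proper and pairwise distinct.
\end{lemma}

\begin{lemma}\label{lem:sparse}
In the sparse range, a.a.s.\ every $j\in J$ occurs as a degree, and:
\begin{enumerate}
\item[(a)] at most $n/2$ vertices are small, and no two of them are within distance two;
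\item[(b)] if $u$ is not small and $v\ne u$, then some neighbor of $u$ has a proper color that no neighbor of $v$ has.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:eq}]
If $\lambda<0.9\ln n$, then a.a.s.\ there are at least two isolated vertices and there is nothing to prove. Otherwise assume the conclusions of Lemmas~\ref{lem:compare}--\ref{lem:sparse}, and that at most one vertex is isolated. We first show that $V$ is arithmetic.

In the dense range $|J|\le K$, so $\lhd$ orders the degrees in $J$. With vertices of the two extreme degrees as parameters, it also defines the condition $d(y)\in J$. Let $I$ consist of the pairs $(y,w)$ with $d(y)\in J$, preordered lexicographically by $(d(y),X_{d(y)}(w))$. This preorder is definable, and it has at most $|J|(K+1)\le n^{1/7}$ classes. Assign to $u$ the pairs with $X_{d(y)}(u)=X_{d(y)}(w)$. By Lemmas~\ref{lem:dense} and~\ref{lem:codes}, $V$ is arithmetic.

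In the sparse range take two parameters for each $j\in J$: a vertex of degree $j$, and a vertex $w_j$ that maximizes $X_j$ subject to $X_j\le K$. Comparison with the $w_j$ by $\lhd$ defines the set $I$ of properly colored vertices. The lexicographic preorder of their colors is definable and has $\tilde O(1)$ classes. Assign to each vertex the set of proper colors of its neighbors, and let $U$ consist of the vertices whose set is assigned to no other vertex. By Lemma~\ref{lem:sparse}, $U$ contains all vertices that are not small, so $U$ is arithmetic by Lemma~\ref{lem:codes}. Map $u\in U$ to $(u,0)$. Map a non-isolated vertex outside $U$ to $(u,1)$, where $u\in U$ is its least neighbor. Map an isolated vertex outside $U$ to $(0,2)$. By Lemma~\ref{lem:sparse}(a) this is a well defined injection of $V$ into $U^2$, so $V$ is arithmetic.

Automorphisms preserve colors. Hence Lemmas~\ref{lem:dense} and~\ref{lem:sparse} also show that $G$ has no nontrivial automorphism, and we use this to remove the parameters. We have four definitions: dense and sparse, for $G$ and for its complement. Use the first one for which some parameters yield a copy of $\N|_n$ on $V$. Each such choice of parameters numbers the vertices and so gives an adjacency matrix. Equicardinality expresses that $x$ has the same number under one choice as $y$ has under another, so these matrices can be compared lexicographically. Two choices with the least matrix differ by an automorphism, and therefore give the same three relations. Quantifying existentially over such a choice gives the required formulas.

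Finally, if $\lambda-\ln n\to\infty$, then a.a.s.\ no vertex is isolated or universal.
\end{proof}

\subsection{Proofs of the probabilistic lemmas}\label{sec:tech1}
Besides the usual Chernoff bounds we need the following consequence of the tail bound for read-$k$ families.

\begin{theorem}[{\cite[Theorem 1.1]{GLSS}}]\label{thm:read}
Let $Y$ be a sum of indicators that are functions of independent variables, each variable being used by at most two indicators. Then $\Pr[Y\le\E Y/2]\le e^{-\E Y/16}$ and $\Pr[Y\ge2\E Y]\le e^{-\E Y/6}$.
\end{theorem}

This applies to counts of vertices with a condition on their incident edges. For $j\in J$, the expected number of vertices of degree $j$ is at least $np\,b(j-1)\ge\mu$, and $|J|e^{-\mu/16}\to0$ in both ranges. So a.a.s.\ every $j\in J$ occurs as a degree.

\begin{lemma}\label{lem:binom}
Let $n/2\le m\le n$, $\lambda/3\le t\le2\lambda$ and $1\le x\le K$. There is an interval of at least $\lambda^{0.39}$ integers $i\le mp+O(\sqrt\lambda\ln\lambda)$ with $x\le t\Pr[\Bin(m,p)=i]\le x+1$.
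\end{lemma}
\begin{proof}
Let $i$ run from a mode $i_0$ to $i_0+\lceil\sqrt\lambda\ln\lambda\rceil$. The quantity $t\Pr[\Bin(m,p)=i]$ decreases from $\Omega(\sqrt\lambda)$ to less than $1$, by the bounds of Chebyshev and Chernoff. The ratio of consecutive terms is $\frac{(m-i)p}{(i+1)(1-p)}=1-O(\ln\lambda/\sqrt\lambda)$. So among terms of size $O(K)$ the steps are $O(K\ln\lambda/\sqrt\lambda)=o(\lambda^{-0.39})$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:compare}]
For distinct vertices $a,y$ let $Z=N(a)\setminus N[y]$. For $z\in Z$ put
\[ \xi_z=|N(z)\setminus(Z\cup\{a,y\})|,\qquad C(a,y,z)=\{z'\in Z:\xi_{z'}=\xi_z\}. \]
These sets are definable. Let $A\lhd B$ say that $|A|\ne|B|$ and that $|A\cup C(a,y,z)|=|B|$ for some $a,y,z$. This implies $|A|<|B|$.

Call $(a,y)$ \emph{good} if every integer $1\le k\le K$ is the size of some $C(a,y,z)$. Expose the edges at $a$ and $y$. With probability $1-e^{-\Omega(\lambda)}$, the size $t=|Z|$ lies between $\lambda/3$ and $\min(2\lambda,n/3)$. The $\xi_z$ are then independent $\Bin(n-2-t,p)$ variables. Their numbers of occurrences $Y_i=|\{z:\xi_z=i\}|$ are distributed as independent Poisson variables with means $\E Y_i$, conditioned to have sum $t$. The condition has probability $\Omega(\lambda^{-1/2})$.

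For each $k\le K$, Lemma~\ref{lem:binom} gives $\lambda^{0.39}$ means in $[k,k+1]$. A Poisson variable with such a mean equals $k$ with probability $\Omega(k^{-1/2})$. Hence $(a,y)$ fails to be good with probability at most
\[ e^{-\Omega(\lambda)}+O(K\sqrt\lambda)\,e^{-\Omega(\lambda^{0.34})}\le e^{-\lambda^{1/3}} . \]

Let $A\subseteq N(w)$. It suffices to find a good pair whose set $Z$ misses $N(w)$. In the dense range a.a.s.\ all pairs are good, and we take $y=w$. In the sparse range a.a.s.\ at least half of the pairs are good and all degrees are $\tilde O(1)$. We then take a good pair with $a\notin B(w,2)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:dense}]
Fix $u\ne v$, and let $D_j$ be the set of vertices of degree $j-1$ in $G-u$. Then $X_j(u)=|N(u)\cap D_j|$. By \eqref{eq:J} we have $\E|D_j|\le2\mu/p$ and
\[ \E|D_j\setminus N[v]|=(n-2)\,b(j-1)\Bigl(1-\frac{j-1}{n-2}\Bigr)\ge\frac{\mu}{3p}. \]
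Since $\mu\ge\ln^2n$, Theorem~\ref{thm:read} shows that with probability $1-n^{-\omega(1)}$,
\[ |D_j|\le4\mu/p\quad\text{and}\quad|D_j\setminus N[v]|\ge\mu/(6p)\qquad\text{for all }j\in J. \]
Condition on such a graph $G-u$. Each $X_j(u)$ is binomial with mean at most $4\mu$, so it exceeds $K=\mu^2$ with probability $n^{-\omega(1)}$.

Next expose the pairs that join $u$ to $N[v]$. This determines the degrees of all neighbors of $v$ other than $u$, so it leaves at most two possible values for each $X_j(v)$. The $X_j(u)$ are now independent shifted binomial variables of variance at least $\mu/12$. Each takes any given value with probability $O(\mu^{-1/2})$. Thus $u$ and $v$ have the same color with probability $O(\mu^{-1/2})^{|J|}=n^{-\omega(1)}$, and a union bound finishes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
A vertex has fewer than $\lambda/100$ neighbors outside a given bounded set with probability at most $e^{-0.94\lambda}$. So the expected number of small vertices is $o(n)$. The expected number of pairs of them within distance two is $O(n\lambda^2e^{-1.88\lambda})=o(1)$. This gives (a). First moment bounds also show that a.a.s.\ all degrees are at most $10\lambda$, and no set of at most $50$ vertices spans more edges than it has vertices.

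Fix $u\ne v$. Expose the pairs meeting $\{u,v\}$ and then those meeting $N(v)$. This determines $S=N[u]\cup B(v,2)$. Expose all pairs meeting $S$, let $T$ be the set of vertices outside $S$ with a neighbor in $S$, and expose the pairs inside $T$. We now know the graph $F=G[S\cup T]$ and the degrees of all vertices of $S$. In particular we know the set $\Gamma$ of colors of the neighbors of $v$. We may assume that $u$ is not small and that the exposed edges violate none of the properties in the previous paragraph. Then $|\Gamma|\le10\lambda$ and $|S\cup T|=\tilde O(1)$.

Each vertex of $F$ is within distance three of $u$ or $v$ in $F$. So the component of $u$ in $F$ lies within distance ten of $u$. It contains at most one cycle, as otherwise a breadth first search tree and two further edges give at most $41$ vertices spanning too many edges. Consequently all but at most four neighbors $w$ of $u$ have the following properties: $w$ is not small, and its component $F_w$ in $F-u$ is a tree containing neither $v$ nor another neighbor of $u$.

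Consider such a $w$. A path in $F$ from $v$ to $F_w$ passes through $u$ and then $w$, so $w$ is the only vertex of $S$ in $F_w$. Every other vertex of $F_w$ lies in $T$, and is therefore adjacent to $w$. Thus $F_w$ is a star with at least $\lambda/100-1$ leaves, each of degree one in $F$.

The degrees in $G$ of the leaves of all these stars are independent, with distribution $1+\Bin(n-|S\cup T|,p)$. Each equals a given $j\in J$ with probability $(1+o(1))b(j-1)=\Theta(\mu/\lambda)$. Hence the colors of the centers $w$ are independent shifted multinomial vectors. Reveal the $120$ entries of one color in turn. As long as the earlier entries are at most $K$, the next is a shifted binomial variable of variance $\Omega(\mu)$. So any given proper color has probability $O(\mu^{-60})=O(\lambda^{-3})$. The color is improper with probability $O(e^{-K})$.

It follows that the color of $w$ is improper or belongs to $\Gamma$ with probability $O(\lambda^{-2})$. This happens for all the centers with probability at most $O(\lambda^{-2})^{\lambda/100-4}=n^{-\omega(1)}$. A union bound over $u,v$ proves (b).
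\end{proof}

\section{Hamiltonicity}
In this section we prove Theorems~\ref{thm:ham} and~\ref{thm:lower}, and definability refers to $\LH$. Below the connectivity threshold the vertices cannot all be ordered. Instead we find an arithmetic set of size $n^{\Omega(1)}$, whose elements are told apart by the degrees along paths of logarithmic length. We then count the other vertices in batches, each no larger than everything counted before it. The isolated vertices form the last batch, and this is the source of the constant $\ln2$.

Comparing sizes by Hamilton cycles goes back to \cite{DG,HS}. We use the following form.

\begin{lemma}\label{lem:rescher}
For definable sets $A$ and $B$, the relation $|A|<|B|$ is definable. In particular $\LH$ contains $\LI$.
\end{lemma}
\begin{proof}
After removing $A\cap B$ and treating empty sets separately, we may assume that $A,B$ are disjoint and nonempty. Let $H(A,B)$ consist of a clique on $V\setminus A$ and all edges between $A$ and $B$. It is Hamiltonian if $|A|<|B|$, it is not if $|A|>|B|$, and it is isomorphic to $H(B,A)$ if $|A|=|B|$. So $|A|<|B|$ exactly when $H(A,B)$ is Hamiltonian and $H(B,A)$ is not.
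\end{proof}

\begin{definition}
Fix a constant $h$. A \emph{tally} is an arithmetic set $M\subseteq V$ together with a partition $C_1,\dots,C_L$ of $V\setminus M$ into possibly empty sets, such that $L<|M|$, $2^L\le|M|^h$, the relation $v\in C_i$ (for $i\in M$) is definable, and
\begin{equation}\label{eq:tally}
|C_i|\le|M|+|C_1|+\dots+|C_{i-1}|\qquad(1\le i\le L).
\end{equation}
\end{definition}

\begin{lemma}\label{lem:tally}
Given a tally, the base $|M|$ expansion of $n$ is definable. Consequently $\N|_n$ is interpretable on tuples from $M$.
\end{lemma}
\begin{proof}
By \eqref{eq:tally} and induction on $i$, every integer from $0$ to $|M|+\sum_{l<i}|C_l|$ has the form $m+\sum_{l\in P}|C_l|$, where $0\le m\le|M|$ and $P\subseteq\{1,\dots,i-1\}$. In particular, for each $i$ the equation
\[ |C_i|=m+\sum_{l\in P}|C_l| \]
has such a solution. By Fact~\ref{fact:arith}, subsets of $\{1,\dots,L\}$ are coded by $h$-tuples from $M$. The equation compares $C_i$ with the union of an initial segment of $M$ and the sets $C_l$, $l\in P$. So it is definable, and so is its lexicographically least solution $(P_i,m_i)$.

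Substitute these equations into one another. We find that $\sum_i|C_i|$ is the number of pairs $(\{i_0>\dots>i_s\},x)$ with $s\ge0$, $i_{a+1}\in P_{i_a}$ for all $a<s$, and $0\le x<m_{i_s}$. These pairs form a definable subset of $M^{h+1}$. Lemma~\ref{lem:count} defines its size, which is $n-|M|$.
\end{proof}

\begin{lemma}\label{lem:main}
Let $2/3\le\lambda\le2\ln n$. A.a.s., if at most $n/2$ vertices are isolated, then $G$ has a tally. The constant $h$ and the defining formulas do not depend on $p$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:ham}]
We have three candidate definitions of a tally: that of Lemma~\ref{lem:main}, the same for the complement, and $M=V$, $L=0$ from Theorem~\ref{thm:eq}. Whether given parameters yield a tally is expressible in $\LH$. Let $\psi_\varphi$ say that, for one of the candidates, some parameters yield a tally and $\varphi$ holds in the resulting copy of $\N|_n$. If such parameters exist, then $\psi_\varphi$ is equivalent to $\N|_n\models\varphi$.

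Theorem~\ref{thm:eq} supplies a tally for $\lambda\ge2\ln n$, and Lemma~\ref{lem:main} for $2/3\le\lambda\le2\ln n$. The number $X$ of isolated vertices satisfies
\begin{equation}\label{eq:isolated}
\E X=n(1-p)^{n-1},\qquad\Var X=O(n).
\end{equation}
If $\lambda<2/3$, then a.a.s.\ $X>n/2$, because $e^{-2/3}>1/2$, and there is nothing to prove. If $\sqrt n(\lambda-\ln2)\to\infty$, then a.a.s.\ $X\le n/2$ and no vertex is universal. This gives the last assertion.
\end{proof}

Let $\T$ be the Galton--Watson tree with offspring distribution $\Pois(\lambda)$. An \emph{exploration} from a vertex repeatedly chooses a discovered vertex and reveals its neighbors. A property of a vertex is \emph{local} if it is decided by an exploration that discovers $\tilde O(1)$ vertices, provided the degrees it meets are at most $\ln^2n$. Lemma~\ref{lem:local} below says that a local property that has probability $q$ at the root of $\T$ a.a.s.\ holds for $nq+\tilde O(\sqrt{nq}+1)$ vertices of $G$. We apply it to $O(\ln n)$ properties in all. We also assume, as is a.a.s.\ the case, that all degrees in $G$ are at most $\ln^2n$.

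\begin{proof}[Proof of Lemma~\ref{lem:main}]
The proof has five steps.

\medskip\noindent\textbf{Step 1: two degrees.}
Write $\pi_i=e^{-\lambda}\lambda^i/i!$, and let $\eta>0$ be a small constant. Let $j$ be the least integer with $j-2\ge\lambda$ and $\lambda\pi_{j-2}\le\eta$. For $i\ge e^2\lambda$ we have $\lambda\pi_i\le ie^{-i}$. Hence $j+2\le\Lambda\lambda$ for some $\Lambda=O(\ln(1/\eta))$ independent of $\lambda$. The ratios $\pi_{i+1}/\pi_i=\lambda/(i+1)$ therefore lie in $[1/\Lambda,1]$ for $\lambda-1\le i\le j+1$. Together with the minimality of $j$ and the estimate $\pi_{\lceil\lambda\rceil}=\Omega(\lambda^{-1/2})$, this gives
\[ \Omega(1)\le\lambda\pi_i\le\eta\qquad(j-2\le i\le j+1). \]
Let $W$ be the set of vertices of degree $j$ or $j+1$. It is definable, and a.a.s.\ $|W|\le n/2$. In $\T$, a non-root vertex has one of these degrees with probability $\beta=\pi_{j-1}+\pi_j\le2\eta/\lambda$. For $s\in\{j,j+1\}$ put
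\[ a_s=\lambda\pi_{s-2},\qquad\theta_s=a_s(1-\beta)^{s-2},\qquad\theta=\theta_j+\theta_{j+1}. \]
We have $(1-\beta)^j\ge1-2\eta\Lambda$ and $a_{j+1}\le a_j\le\Lambda a_{j+1}$. Since $\eta\Lambda^2\to0$ as $\eta\to0$, we can fix $\eta$ so small that
\[ \rho=\frac{\Lambda}{(\Lambda+1)(1-2\eta\Lambda)^2}<1 . \]
Then $\Omega(1)\le\theta\le2\eta$, and
\begin{equation}\label{eq:rho}
\theta_j,\theta_{j+1}\le\rho\theta,\qquad a_j^2+a_{j+1}^2\le\rho\theta^2 .
\end{equation}
For $i\ge\lambda$ the probability $\Pr[\Bin(m,p)=i]$ is nondecreasing in $m\le n$. Thus
\begin{equation}\label{eq:binpois}
\Pr[\Bin(m,p)=i]\le\pi_ie^{pi}\qquad(m\le n,\ i\ge j-2).
\end{equation}

\medskip\noindent\textbf{Step 2: following a path.}
Let $F_0$ be the subgraph of $G[W]$ induced by the vertices with at most two neighbors in $W$. We claim that a.a.s.\ the relation ``$x$ and $y$ lie in the same component'' is definable in every definable subgraph $F$ of $F_0$.

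The cycles of $F_0$ are components of $G[W]$, and so are induced cycles of $G$. By \eqref{eq:binpois} their expected number is at most $\sum_{l\ge3}(3\eta)^l=O(1)$. So a.a.s.\ $F$ has $z\le\ln\ln n$ cycles. Let $R(v)$ be the set of neighbors of $v$ of degree $j+2$. It is disjoint from $W$. At the root of $\T$ its size is Poisson with mean $\lambda\pi_{j+1}=\Theta(1)$. By Lemma~\ref{lem:local}, a.a.s.\ every positive integer up to $\ln\ln n+1$ is the size of some $R(v)$.

Let $x\ne y$ have degree one in $F$, and let $R=R(v)$ be nonempty. Regard $F$ as a graph on $V\setminus R$ by adding isolated vertices, and let $Y$ be the set of its vertices of degree at most one. Form $F_1$ by adding a clique on $Y$, and $F_2$ by adding a clique on $Y\setminus\{x,y\}$. Then $F_1$ has $z+1$ components. The graph $F_2$ has $z+2$ components if $x,y$ are the ends of one path of $F$, and $z+1$ otherwise. Every component of $F_1$ or $F_2$ has a Hamilton path.

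Join $R$, as an independent set, completely to $F_i$. As $|R|\le n/2$, the result is Hamiltonian exactly when $F_i$ has at most $|R|$ components. Hence $x,y$ are the ends of one path if and only if, for some $v$ with $R(v)\neq\varnothing$, the join with $F_1$ is Hamiltonian and the join with $F_2$ is not. Finally, two distinct vertices lie in one component of $F$ exactly when deleting at most two edges makes them the ends of one path. This proves the claim.

\medskip\noindent\textbf{Step 3: the arithmetic set.}
A \emph{word} is a component of $G[W]$ that is a path whose two ends have degrees $j$ and $j+1$ in $G$. The end of degree $j$ is its \emph{start}, and its \emph{length} is its number of vertices. Its \emph{spelling} is the sequence of degrees $s_1=j,s_2,\dots,s_k=j+1$ along it. By Step 2, applied to $F_0$ and to $F_0$ with one vertex removed, words and their initial segments are definable.

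Being the start of a word with a given spelling of length $O(\ln n)$ is a local property. At the root of $\T$ its probability is
\[ j\pi_j(1-\beta)^{j-1}\cdot\prod_{i=2}^{k-1}(s_i-1)\pi_{s_i-1}(1-\beta)^{s_i-2}\cdot\pi_j(1-\beta)^j=\frac\zeta\lambda\prod_{i=2}^{k-1}\theta_{s_i}, \]
where $\zeta=\Theta(1)$ does not depend on the spelling. So the root starts a word of length $k$ with probability $q_k=\zeta\theta^{k-2}/\lambda$.

For a constant $0<\delta\le1/2$, let $\ell$ be the largest integer with $nq_\ell\ge n^\delta$. Then $nq_\ell=\Theta(n^\delta)$ and $\ell=\Theta(\ln n)$, with a lower bound on $\ell/\ln n$ that does not depend on $\delta$. Fix $\delta$ so small that $\rho^\ell\le n^{-3\delta}$. Let $M$ be the set of starts of words of length $\ell$. It is definable from any one of its elements, and a.a.s.\ $|M|=(1+o(1))nq_\ell$.

Two distinct words are induced paths with no edge between them. Given two such paths, the numbers of neighbors that their vertices have outside them are independent. By \eqref{eq:binpois} and \eqref{eq:rho}, the expected number of pairs of words of length $\ell$ with the same spelling is at most
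\[ (1+o(1))\Bigl(\frac n\lambda\Bigr)^2(a_j^2+a_{j+1}^2)^{\ell-2}=O\bigl((nq_\ell)^2\rho^\ell\bigr)=o(1). \]
So a.a.s.\ these spellings are distinct. Let $I$ be one word of length $\ell$, ordered along its path. Positions in different words can be matched by comparing the sizes of initial segments. Assign to $u\in M$ the positions at which its word has degree $j$. By Lemma~\ref{lem:codes}, $M$ is arithmetic.

\medskip\noindent\textbf{Step 4: reaching size $\Omega(n/\lambda)$.}
Fix a constant $t$ with $\rho^t\le\theta/4$ for all $\lambda$. For $k=\ell-1,\ell-2,\dots,t+2$, in this order, split the starts of words of length $k$ into $2^t$ sets according to $(s_2,\dots,s_{t+1})$. These are the first sets $C_i$. By \eqref{eq:rho}, each set at level $k$ corresponds to a probability of at most $q_k\rho^t\le q_{k+1}/4$. By Lemma~\ref{lem:local} it is a.a.s.\ smaller than the set of starts of words of length $k+1$, which have already been placed. Thus \eqref{eq:tally} holds for these sets. Together with $M$ they cover at least $(1+o(1))nq_{t+2}\ge\kappa n/\lambda$ vertices, for some constant $\kappa>0$.

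\medskip\noindent\textbf{Step 5: the remaining vertices.}
Let $r$ be the constant given by Lemma~\ref{lem:residue} below, and put $g=\lceil8\lambda/\kappa\rceil$ and $\sigma(v)=|B(v,r)|$. For $k\le r$, the equation $\sigma(v)=k$ says that the component of $v$ has $k$ vertices. We continue the list with the $g$ sets
\[ \{v:\sigma(v)>r,\ \sigma(v)\equiv i\pmod g\}, \]
followed by the sets $\{v:\sigma(v)=k\}$ for $k=r,r-1,\dots,1$. From each set we remove the vertices already placed.

By Lemmas~\ref{lem:local} and~\ref{lem:residue}, a.a.s.\ each of the first $g$ sets has fewer than $\kappa n/\lambda$ vertices, so it satisfies \eqref{eq:tally}. For the others it suffices that
\[ |\{v:\sigma(v)=k\}|\le|\{v:\sigma(v)>k\}| . \]
For $2\le k\le r$ this holds a.a.s.\ by the same two lemmas. For $k=1$ it is the hypothesis that at most half of the vertices are isolated.

We have used $L\le2^t\ell+g+r=O(\ln n)$ sets, while $|M|\ge n^\delta/2$. So $2^L\le|M|^h$ for a constant $h$. Word lengths and the numbers $\sigma(v)$ are $\tilde O(1)$, so they can be read off in $M$ by equicardinality. With $g\in M$ as a parameter, the index of the set containing $v$ is therefore definable. The constants $t,r,h$ are absolute, so the formulas do not depend on $p$.
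\end{proof}

We turn to the other side of the threshold. Let $G^+$ denote $G$ with one more isolated vertex.

\begin{lemma}\label{lem:twins}
Let $\varphi(\bar x)\in\LH$ use at most $h$ variables, where $h\ge2$. If an $n$-vertex graph $G$ has more than $n/2+h$ isolated vertices, then $G\models\varphi(\bar a)\iff G^+\models\varphi(\bar a)$ for all tuples $\bar a$ from $G$.
\end{lemma}
\begin{proof}
We use induction on $\varphi$. Atomic formulas and connectives are immediate. Let $I$ be the set of isolated vertices of $G$ outside $\bar a$, and let $I^+$ be $I$ together with the new vertex. Every permutation of $I^+$ is an automorphism of $G^+$ fixing $\bar a$. So the new vertex can be replaced by an old one as an existential witness.

For $\QH$, let $F$ and $F^+$ be the graphs defined in $G$ and $G^+$. By induction, $F$ is $F^+$ with the new vertex removed. By symmetry, $I^+$ is a clique or an independent set in $F^+$, and its vertices have the same neighbors outside $I^+$. Both $I$ and $I^+$ contain more than half of the vertices of their graphs. If they are independent, then neither graph is Hamiltonian.

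Suppose they are cliques. A Hamilton cycle of $F$ has two consecutive vertices in $I$, and the new vertex can be inserted between them. Conversely, a Hamilton cycle of $F^+$ has two consecutive vertices in $I^+$. By symmetry we may assume that one of them is the new vertex, and it can then be skipped.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Write $G_n=G(n,c/n)$ and $p'=c/(n+1)$. The relative entropy between $G_n$ and $G(n,p')$ is $O(1/n)$, so their total variation distance is $o(1)$. Add an isolated vertex with a uniformly random label to $G(n,p')$. The result has density $X/\E X$ with respect to $G_{n+1}$, where $X$ counts isolated vertices. By \eqref{eq:isolated}, this density tends to $1$ in mean. Thus the isomorphism types of $G_n^+$ and $G_{n+1}$ are at total variation distance $o(1)$.

Let $\psi\in\LH$ be a sentence. Lemma~\ref{lem:twins} now gives
\[ \bigl|\Pr[G_{n+1}\models\psi]-\Pr[G_n\models\psi]\bigr|\le\Pr[X(G_n)\le n/2+h]+o(1). \]
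For $c<\ln2$ the right side is $o(1)$. For $c=\ln2$ it is $1/2+o(1)$, since $X(G_n)$ has mean $n/2+O(1)$ and variance $\Theta(n)$, and is asymptotically normal \cite{BKR}.

If $\psi$ translates $\varphi$, then $\Pr[G_n\models\psi]$ is within $o(1)$ of the truth value of $\varphi$ in $\N|_{f(n)}$. So this truth value changes only finitely often. In particular $f$ is eventually constant modulo every fixed integer. If its increments are bounded, then $f$ is eventually constant.
\end{proof}

\subsection{Two technical lemmas}
In both lemmas $2/3\le\lambda\le2\ln n$.

\begin{lemma}\label{lem:local}
Consider at most $\ln^2n$ local properties, with a common bound $\tilde O(1)$ on their explorations. A.a.s.\ each of them holds for $nq+\tilde O(\sqrt{nq}+1)$ vertices of $G$, where $q$ is its probability at the root of $\T$.
\end{lemma}
\begin{proof}
Let an exploration stop and answer ``no'' when it meets a degree above $\ln^2n$. A.a.s.\ this never happens in $G$, and it changes $q$ by $n^{-\omega(1)}$. Let $Y$ count the vertices with answer ``yes''.

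Each step reveals $\Bin(n-\tilde O(1),p)$ new vertices, and this distribution is within total variation distance $\tilde O(1/n)$ of $\Pois(\lambda)$. The step finds an additional edge to an already discovered vertex with probability $\tilde O(1/n)$. So the explorations in $G$ and in $\T$ can be coupled to agree with probability $1-\tilde O(1/n)$. Hence $\E Y=nq+\tilde O(1)$.

Condition on a successful exploration from a vertex $u$, and let $D$ be the set of the $\tilde O(1)$ vertices it discovered. An exploration from $v\notin D$ reaches $D$ with probability $\tilde O(1/n)$, and otherwise the same coupling applies. So the conditional expectation of $Y$ is also $nq+\tilde O(1)$. Summing over $u$ gives $\E Y^2\le\E Y(\E Y+\tilde O(1))$, that is, $\Var Y=\tilde O(nq+1)$. Chebyshev's inequality and a union bound complete the proof.
\end{proof}

\begin{lemma}\label{lem:residue}
For every $\kappa>0$ there are $r\ge3$ and $\epsilon>0$, independent of $\lambda$, with the following properties. Let $\sigma$ be the number of vertices of $\T$ within distance $r$ of the root, and let $g=\lceil8\lambda/\kappa\rceil$. Then
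\begin{enumerate}
\item[(a)] $\Pr[\sigma>r,\ \sigma\equiv i\pmod g]\le\kappa/(2\lambda)$ for every $i$;
\item[(b)] $\Pr[\sigma=k]\le\Pr[\sigma>k]-\epsilon$ for $2\le k\le r$.
\end{enumerate}
\end{lemma}
\begin{proof}
The total size of $\T$ has the Borel distribution
\[ \tau_k=\Pr[|\T|=k]=e^{-\lambda k}(\lambda k)^{k-1}/k!\,, \]
and Stirling's formula gives $\tau_k\le k^{-3/2}$. Let $Z_i$ be the size of generation $i$, and put $H=64\lambda/\kappa^2$.

Condition on the generations up to $r-1$, and suppose $Z_{r-1}\ge H$. Then $Z_r$ is Poisson with mean at least $\lambda H$, so each of its values has probability at most $(\lambda H)^{-1/2}=\kappa/(8\lambda)$. For a unimodal distribution, a residue class modulo $g$ has probability at most $1/g$ plus twice the largest point probability. Here this is at most $3\kappa/(8\lambda)$.

Also, $\sigma>r$ implies $Z_0+\dots+Z_{r-1}\ge r$. So for (a) it remains to show that the event
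\[ \mathcal E=\{Z_0+\dots+Z_{r-1}\ge r,\ Z_{r-1}<H\} \]
has probability at most $\kappa/(8\lambda)$. By the Chernoff bound, for large $\lambda$,
\[ \Pr[Z_i<(\lambda/2)^i\text{ for some }i]\le\sum_{i\ge1}e^{-\lambda(\lambda/2)^{i-1}/8}\le2e^{-\lambda/8}. \]
This settles all $r\ge3$ when $\lambda$ exceeds a constant $\lambda_0(\kappa)$. Now let $\lambda\le\lambda_0$. Given $\mathcal E$, we have $Z_r=0$ with probability at least $e^{-\lambda H}$, and in that case $r\le|\T|<\infty$. Hence $\Pr[\mathcal E]\le e^{\lambda H}\sum_{k\ge r}k^{-3/2}$, which is small enough once $r$ is large.

For (b), note that $\Pr[\sigma=k]=\tau_k$ and $\Pr[\sigma>k]=\Pr[|\T|>k]$ when $k\le r$. If $\lambda\ge3/2$, then $\T$ is infinite with probability greater than $0.55$, and (b) follows. If $2/3\le\lambda\le3/2$, then for all $l\ge2$,
\[ \tau_{l+1}/\tau_l=\lambda e^{-\lambda}(1+1/l)^{l-1}\ge\tfrac32\lambda e^{-\lambda}>0.501 . \]
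Therefore $\sum_{l>k}\tau_l\ge1.004\,\tau_k$. In this range of $\lambda$ the numbers $\tau_2,\dots,\tau_r$ are bounded away from zero, which proves (b).
\end{proof}

\end{document}
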